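# Thin presentation of links and punctured tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a hyperbolic knot in $S^3$. We prove that its exterior contains fewer than $40^{n+1}$ disjoint, pairwise non-parallel, essential punctured tori with non-meridional boundary and at most $n$ punctures each. Bounds independent of the knot were known for one puncture, and for nested tori with two punctures. It follows that if surgery on $K$ yields an irreducible manifold, then fewer than $40^{n+1}$ of its JSJ tori meet the core of the surgery in at most $n$ points. The proof uses thin presentations of a sequence of links, each built from the intersection graph of the preceding one.

**AMS Classification** 57M25; 57N10, 57M15

**Keywords** Dehn surgery, thin presentation, intersection graphs, punctured tori, JSJ decomposition

## 1 Introduction

Throughout, 3-manifolds and properly embedded surfaces are compact and orientable. Let $K$ be a hyperbolic knot in $S^3$, with exterior $X$. For a slope $r$ on $\partial X$, we write $X(r)$ for the result of $r$-Dehn surgery and $K_r$ for the core of the attached solid torus. A *punctured torus* is a connected surface of genus one with non-empty boundary, properly embedded in $X$. It is *essential* if it is incompressible, and it is then also $\partial$-incompressible.

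Although $X$ is atoroidal, surgery can create incompressible tori. This paper is about how many it can create.

**Question A** (Motegi, see [11]) *Is there a universal bound for the number of JSJ pieces of a manifold obtained by Dehn surgery on a hyperbolic knot in $S^3$?*

Incompressible tori in $X(r)$ give essential punctured tori in $X$. The question has therefore been studied for one number of punctures at a time [1, 11, 13].

**Question B** *Fix $n\geq1$. Is there a bound, independent of the hyperbolic knot, for the number of disjoint, pairwise non-parallel, essential $n$-punctured tori with non-meridional boundary?*

For $n=1$ these surfaces are Seifert surfaces. Tsutsumi [11] obtained the bound seven, and Valdez-Sánchez [13] the optimal bound five. For $n=2$, Aranda, Ramírez-Losada and Rodríguez-Viorato [1] obtained the bound six for nested tori. To our knowledge, no bound was known for any $n\geq 3$. Larger values of $n$ cannot be avoided: Eudave-Muñoz [4] found tori which need four punctures, and the number of punctures needed is in fact unbounded [8, 10].

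General finiteness theorems do not answer Question B. The Kneser–Haken bound depends on a triangulation, and that of Eudave-Muñoz and Shor [5] on the Heegaard genus. Moreover, the analogous statement is false in higher genus, already for Seifert surfaces [12].

Our main result answers Question B for all $n$, with no nesting hypothesis.

**Theorem 1.1** *Let $K$ be a hyperbolic knot in $S^3$. Let $P_1,\dots,P_m$ be disjoint, pairwise non-parallel, essential punctured tori in its exterior, with non-meridional boundary. If each $P_i$ has at most $n$ boundary components, then $m<40^{n+1}$.*

In terms of the surgered manifold, this gives the following.

**Theorem 1.2** *Let $K$ be a hyperbolic knot in $S^3$, and suppose that $X(r)$ is irreducible. In any family of disjoint, pairwise non-parallel, incompressible tori in $X(r)$, transverse to $K_r$, fewer than $40^{n+1}$ tori meet $K_r$ in at most $n$ points.*

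So if $X(r)$ has $m\geq 1$ JSJ tori, then in any position one of them meets $K_r$ more than $\log_{40}m-1$ times. We do not settle Question A, for which one would want a bound independent of $n$. For $n\leq2$, the constants of [1, 13] are much better than ours where they apply.

We follow the scheme used by Deruelle and Matignon [3], which goes back to Gabai [6] and to Gordon and Luecke [7]. A thin presentation provides a level sphere which is neither high nor low with respect to a second surface. The intersection graph then has no trivial loop, and an Euler characteristic count produces disk-faces which restrict the topology. In [3], the thin presentation is moved from the given knot to the core of the surgery. Here it is moved to a sequence of auxiliary links.

Starting with $K$, we find a band of parallel edges which crosses many of the regions between the $P_i$. Such bands are also the basis of [11, 13]. The new step is to cut the regions along the band and to observe that their vertical annuli lie along a new link, with at most two more components. We then forget $K$, put this link in thin presentation, and repeat. A theorem of Scharlemann, together with the genus one hypothesis, shows that the surfaces remain incompressible when $K$ is forgotten. In the end, all but a bounded number of regions turn out to be books of $I$-bundles.

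Section 2 contains the tools. In Section 3 we prove incompressibility in the exteriors of the auxiliary links. In Section 4 we bound the number of regions which are not books, and Section 5 deals with books. Theorems 1.1 and 1.2 are proved in Section 6.

## 2 Preliminaries

We use a standard fact several times. In an irreducible 3-manifold bounded by tori, a connected incompressible surface with essential boundary curves is either $\partial$-incompressible or a $\partial$-parallel annulus.

### Thin presentation of links

Let $h$ be the height function on $S^3$ minus its two poles, and let $\Lambda$ be a link on which $h$ is Morse with distinct critical values. Choose a level sphere between each two consecutive critical values. The *complexity* is the total number of points of $\Lambda$ on these spheres. A *thin presentation* is one of least complexity in the isotopy class.

A *middle slab* is an interval of levels lying between a local minimum and a local maximum which immediately follows it. A *level surface* is the intersection of a level sphere with the exterior $E$ of $\Lambda$.

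We say that a surface $G\subset E$ has *admissible boundary* if $\partial G$ consists of essential non-meridional curves and meets every component of $\partial E$.

**Lemma 2.1** *Suppose that $\Lambda$ is in thin presentation and has no unknotted component. Let $G\subset E$ have admissible boundary. After an isotopy of $G$, there is a level surface $Q$ transverse to $G$ such that $\partial Q\neq\emptyset$, the curves $\partial Q$ and $\partial G$ intersect minimally, and no arc of $Q\cap G$ is $\partial$-parallel in $G$.*

**Proof** For a knot, this is [6, Lemma 4.4]. We recall Gabai's argument to show where the hypothesis on the components is used.

Make $\partial G$ transverse to the meridians, and make $h$ Morse on $G$ with distinct critical values. Let $Q$ be a regular level in a middle slab. If $Q\cap G$ contains an arc which is $\partial$-parallel in $G$, then an outermost one cuts a disk off $G$. The rest of the boundary of this disk follows an arc of $\Lambda$ lying entirely above or entirely below $Q$. Call the disk, and the level, *high* or *low* accordingly. By adjusting $G$ near the two extrema, we may suppose that the top of the slab is high and the bottom is low.

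Suppose that every regular level of the slab is high or low. Then either some level is both, or a single saddle of $G$ separates a high level from a low one. In both cases, after a small displacement off $G$, we obtain a high disk and a low disk on one level sphere which meet at most at common endpoints on $\Lambda$. They isotope an upper arc and a lower arc of $\Lambda$ to two arcs in this sphere with disjoint interiors.

If these arcs have at most one common endpoint, we can cancel a maximum with a minimum, or move a maximum below a minimum. This lowers the complexity. If they have two common endpoints, they form a component of $\Lambda$ lying in a sphere, which is unknotted. Both conclusions are excluded. ∎

**Lemma 2.2** *Let $\Lambda$ be a link with irreducible exterior $E$. Let $G\subset E$ be incompressible and $\partial$-incompressible, with admissible boundary and with a component of negative Euler characteristic. Then there is a connected planar surface $F\subset E$, transverse to $G$, such that:*

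(i) *$\partial F$ and $\partial G$ intersect minimally, some component of $\partial F$ meets $\partial G$, and at most one does not;*

(ii) *no circle of $F\cap G$ bounds a disk in $F$;*

(iii) *no arc of $F\cap G$ is $\partial$-parallel in $F$ or in $G$.*

**Proof** Circles bounding disks in $F$ can always be removed by an isotopy which does not change the arcs, since $G$ is incompressible and $E$ is irreducible.

If no component of $\Lambda$ is unknotted, take the surface given by Lemma 2.1. An outermost arc which is $\partial$-parallel in $F$ would give a $\partial$-compression of $G$, so (iii) holds.

Otherwise, choose a spanning disk for an unknotted component which meets the other components in the fewest points. Let $F$ be its intersection with $E$. By minimality, $F$ is incompressible. It is not a disk, for then $E$ would be a solid torus and could not contain $G$. So $\partial F$ consists of one longitude and of at least one meridian of other components. In particular $F$ is not a $\partial$-parallel annulus, and so it is $\partial$-incompressible.

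Make $\partial F\cap\partial G$ minimal, which gives (i), and remove the trivial circles. An outermost $\partial$-parallel arc in either surface would then give a $\partial$-compression of the other. ∎

### Associated intersection graphs

Let $F$ and $G$ be as in Lemma 2.2. The *vertices* of the intersection graph are the components of $\partial F$ which meet $G$, and its *edges* are the arcs of $F\cap G$. The edges cut $F$ into *faces*, and cut the vertices into *corners*.

A *bigon* is a disk-face with two corners. By (ii), its interior misses $G$. A *band* is an embedded rectangle in $F$ made of bigons, each sharing an edge with the next.

**Lemma 2.3** *There are a vertex $v$ and at most five bands which together contain all but at most five of the corners at $v$.*

**Proof** Let $q$ be the number of vertices and $c(f)$ the number of corners of a face $f$. There are twice as many corners as edges, so
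$$\sum_f\Big(\frac{c(f)}2-\chi(f)\Big)=-\chi(F)\leq q-1 .$$
By (iii) there is no trivial loop, that is, no disk-face with one corner. So bigons contribute $0$ to the sum, and every other face contributes at least $c(f)/6$. Hence fewer than $6q$ corners lie outside the bigons, and some vertex $v$ has at most five of them.

Mark these corners at $v$. If there are none, mark one corner arbitrarily. The unmarked corners form at most five runs of consecutive corners, and each run follows a chain of bigons. A chain of bigons closes up only if it fills $F$ and $F$ is an annulus, and in that case the marked corner opens it. So each run lies in a band. ∎

### Chambers, books and pieces

From now on, $K$ and $P_1,\dots,P_m$ are as in Theorem 1.1. Let $r$ be the boundary slope and put $Y=X(r)$. Choose disjoint product neighbourhoods $N(P_i)$. The $2m$ surfaces in their frontiers cap off to disjoint tori in $Y$.

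We consider connected submanifolds $C\subset X$ equipped with a non-empty union of disjoint annuli $\partial_vC\subset\partial C$, the *vertical boundary*. The closure of the rest of $\partial C$ is the *horizontal boundary* $\partial_hC$.

A *chamber* is a component $C$ of the manifold obtained from $X$ by removing some of the $N(P_i)$, at least one, with $\partial_vC=C\cap\partial X$. We use two operations.

*Cutting.* A *product disk* is a properly embedded disk in $C$ which meets $\partial_vC$ in two spanning arcs. Its two *edges* are its arcs of intersection with $\partial_hC$. Cut $C$ along such a disk, add both copies of the disk to the vertical boundary, and take a component.

*Fusion.* Suppose that a component of $\partial_hC$ is an annulus adjacent to two distinct vertical annuli. Declare the union of these three annuli to be one vertical annulus.

A *page* is an $I$-bundle over a compact surface, with its usual vertical boundary. A *binding* is a product (hexagon)$\,\times S^1$ whose six boundary annuli are alternately vertical and horizontal, and whose core is homotopically non-trivial in $X$. We call $C$ a *book* if it is obtained by gluing pages and bindings along vertical annuli, and $\partial_vC$ consists of the unglued ones. This is a restricted form of the books of $I$-bundles of [2].

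A *piece* is the last term of a finite sequence which starts with a chamber, proceeds by cuttings and fusions, and contains no book. In particular, a chamber which is not a book is a piece.

**Lemma 2.4** *Let $C$ be obtained from a chamber by cuttings and fusions.*

(i) *The surface $\partial C$ is connected.*

(ii) *Each component of $\partial_hC$ is $\pi_1$-injective in $X$. If one of them is a disk, then $C$ is a page over a disk.*

**Proof** Each component of $\partial C$ contains a horizontal part. This part is adjacent to some removed $N(P_i)$, which is in turn adjacent to $N(K)$. So every component of $S^3-C$ contains $K$. There is thus only one, which proves (i).

The components of $\partial_hC$ are obtained from copies of the $P_i$ by cutting along properly embedded arcs, so they are $\pi_1$-injective. If one is a disk, the adjacent vertical annulus is null-homotopic in $X$. The horizontal component at the other end of that annulus is then also a disk. By (i), these two disks and the annulus form all of $\partial C$, and $C$ is a ball. ∎

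The *genus* of $C$ will mean the genus of $\partial C$.

**Lemma 2.5** *Let $C$ be a piece.*

(i) *A fusion of $C$ is a piece. When $C$ is cut along a product disk, at least one component is a piece.*

(ii) *The genus of $C$ is at least one, and cutting does not increase it. If the edges of the product disk are not $\partial$-parallel in $\partial_hC$, every resulting component has smaller genus.*

(iii) *If $C$ has genus one, it is a solid torus, and its vertical annuli wind at least twice along it.*

**Proof** By Lemma 2.4, $\partial_hC$ has no disk component, and all its boundary curves are homotopically non-trivial in $X$.

(i) We recover $C$ from a fusion by attaching a binding, namely a collar of the three annuli. We recover it from the components of a cutting by attaching a page, namely a neighbourhood of the disk and of the vertical annuli which the disk meets. So if the results were books, $C$ would be one.

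(ii) If $\partial C$ were a sphere, it would contain a horizontal disk. Cutting compresses $\partial C$ along the boundary of the product disk. So it lowers the genus, unless it cuts off a component with spherical boundary containing one copy of that disk. Such a component is a page over a disk by Lemma 2.4, and then the edges are $\partial$-parallel.

(iii) We first show that a piece contains no *monogon*, that is, no properly embedded disk meeting the vertical boundary in a single spanning arc. For a chamber, this follows from the $\partial$-incompressibility of the $P_i$. A monogon after a cutting can be slid off the copies of the product disk, and so gives a monogon before the cutting. A monogon after a fusion is either a monogon before it, or a product disk which crosses the fused horizontal annulus once. Such a product disk is non-separating, and cutting along it creates a horizontal disk. By Lemma 2.4 the only resulting component is a page, contrary to (i).

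Now let $\partial C$ be a torus, and push it into the interior of $C$. It does not lie in a ball in $X$, since it carries a non-trivial curve. It is not parallel to $\partial X$, since the region between them contains some $P_i$, whose non-abelian fundamental group injects into $\pi_1(X)$. As $X$ is irreducible and atoroidal, $C$ is a solid torus.

The vertical annuli are homotopically non-trivial, so they wind at least once. Suppose that they wind exactly once. If there is one of them, $C$ contains a monogon. If there are $k\geq2$, then $C$ is the product of a $2k$-gon with $S^1$, which is a book. Both cases are impossible. ∎

## 3 Incompressibility in link exteriors

A *system* $(\Lambda,\mathcal C)$ consists of a link $\Lambda\subset S^3$, with exterior $E$, and a finite set $\mathcal C$ of disjoint pieces contained in $E$. We require that $C\cap\partial E=\partial_vC$ for each $C\in\mathcal C$, and that the cores of these annuli be essential and non-meridional in $\partial E$. We write $G$ for the union of the horizontal boundaries of the pieces. It is properly embedded in $E$.

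The link $\Lambda$ need not contain $K$, nor be disjoint from it. A compressing disk for $G$ in $E$ could therefore cross $K$. We exclude this with the following part of a theorem of Scharlemann.

**Theorem 3.1** [9, Theorem 6.1] *Let $k$ be a knot in a compact orientable 3-manifold $M$, with irreducible and $\partial$-irreducible exterior. Suppose that $\partial M$ compresses in $M$, and that a non-trivial surgery on $k$ yields a reducible manifold. Then $k$ is a cable knot in $M$.*

**Lemma 3.2** *Let $\gamma_1,\gamma_2$ be disjoint simple closed curves in the interior of $X$, both homotopically non-trivial in $X$. If $\gamma_1$ bounds a disk in $S^3-\gamma_2$, then $\gamma_2$ does not bound a disk in $Y-\gamma_1$.*

**Proof** Suppose that both disks exist, and let $M$ be the exterior of $\gamma_1\cup\gamma_2$ in $S^3$. The exterior of $K$ in $M$ is irreducible, because $X$ is irreducible and neither curve lies in a ball in $X$. Being irreducible and bounded by three tori, it is also $\partial$-irreducible.

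The first disk compresses $\partial M$. Surgery on $K\subset M$ with slope $r$ gives the exterior of $\gamma_1\cup\gamma_2$ in $Y$. This manifold is reducible, since a sphere surrounding the second disk separates its two boundary components. By Theorem 3.1, $K$ is a cable in $M$. So $K$ is a trivial knot, a torus knot or a cable knot in $S^3$, and is not hyperbolic. ∎

**Lemma 3.3** *Let $(\Lambda,\mathcal C)$ be a system with $\mathcal C\neq\emptyset$. Suppose that every piece has genus at least two, and that the union of $N(\Lambda)$ and the pieces is connected. Then $G$ is incompressible and $E$ is irreducible.*

*After fusions and an enlargement of $N(\Lambda)$, the surface $G$ is also $\partial$-incompressible. This changes neither the genera of the pieces nor the set of pieces meeting each boundary torus.*

**Proof** Some component $G_0$ of $G$ has negative Euler characteristic. It lies in one of the $2m$ capped-off tori in $Y$, say $T$. As $G_0$ is not an annulus, one of its boundary curves $\gamma_2$ bounds a disk $D_2$ in $T$. This is the essential use of the genus one hypothesis.

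Suppose that $D_1$ is a compressing disk for $G$ in the interior of $E$, with boundary $\gamma_1$. By Lemma 2.4, both $\gamma_1$ and $\gamma_2$ are non-trivial in $X$. The disk $D_1$ misses $\gamma_2$, which lies on $\partial E$. Move $\gamma_2$ slightly into the interior of $G_0$, and then push $D_2$, with its boundary, slightly off $T$. Now $D_2$ misses all the capped-off tori, and hence misses $\gamma_1$, while $D_1$ still misses $\gamma_2$. This contradicts Lemma 3.2.

So $G$ is incompressible, and a reducing sphere for $E$ could be chosen disjoint from $G$. But $N(\Lambda)\cup G$ is connected by Lemma 2.4(i), so such a sphere bounds a ball in $E$. Thus $E$ is irreducible.

If $G$ is $\partial$-compressible, one of its components is an annulus $A$ parallel into $\partial E$ through a solid torus $U$. Any component of $G$ inside $U$ is again such an annulus, so we may suppose that the interior of $U$ misses $G$. No piece has genus one. Hence $U$ is not a piece, and the vertical annuli at the two ends of $A$ are distinct.

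Add $U$ to $N(\Lambda)$ and perform the fusion along $A$. By Lemma 2.5(i), we obtain a system satisfying the same hypotheses, with fewer vertical annuli. So the process stops. ∎

## 4 Cutting along bands

Define $a_1=1$ and $a_g=40a_{g-1}+7$, so that
$$a_g=\frac{46\cdot40^{g-1}-7}{39}.$$
The purpose of this section is to prove the following.

**Theorem 4.1** *Let $(\Lambda,\mathcal C)$ be a system. If $\Lambda$ has at most $s$ components and every piece has genus at most $g$, then $|\mathcal C|\leq2^sa_g$.*

We begin with the pieces of genus one.

**Lemma 4.2** *In a system, each component of $\partial E$ meets at most two pieces of genus one.*

**Proof** Suppose that a boundary torus meets three such pieces. Choose one vertical annulus of each on this torus, and an annulus $A$ in the torus which contains all three. Thicken $A$ into $N(\Lambda)$, and shrink the three pieces away from their other vertical annuli.

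By Lemma 2.5(iii), the union $W$ of these four solid tori is Seifert fibered over a disk with three exceptional fibers. The quotient of $\pi_1(W)$ by the normal closure of $\pi_1(\partial W)$ is a triangle group with all three orders at least two, so it is non-trivial. By van Kampen's theorem it is also a quotient of $\pi_1(S^3)$, a contradiction. ∎

The next lemma is the inductive step.

**Lemma 4.3** *Let $(\Lambda,\mathcal C)$ be a system in which $\Lambda$ has $s\geq1$ components and every piece has genus between $2$ and $g$. Suppose that every component of $\partial E$ meets at least $p>5$ pieces. Then there is a system whose link has at most $s+2$ components, and which has at least $(p-5)/5$ pieces, all of genus at most $g-1$.*

**Proof** Keep only one connected component of the union of $N(\Lambda)$ and the pieces. The hypotheses are preserved. By Lemma 3.3, we may suppose that Lemma 2.2 applies to $G$. Let $F$ be the resulting planar surface, and let $v$ be the vertex given by Lemma 2.3.

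The curve $v$ crosses every vertical annulus on its boundary torus. So at least $p$ pieces contain a corner at $v$. Hence one band $\beta$ has bigons in at least $(p-5)/5$ distinct pieces. The bigons of $\beta$ lie alternately inside and outside the pieces. Shorten $\beta$ so that its first and last bigons lie inside.

The bigons inside a piece are disjoint product disks, whose edges are not $\partial$-parallel by Lemma 2.2(iii). Cut each piece met by $\beta$ along these disks in turn, each time keeping one component which is a piece. By Lemma 2.5, we obtain a set $\mathcal C'$ of at least $(p-5)/5$ disjoint pieces of genus at most $g-1$.

It remains to construct the link. Let $\beta\times[-1,1]$ be the thickening of $\beta$ used for the cuttings, and put
$$V=N(\Lambda)\cup\big(\beta\times[-1,1]\big).$$
This is $N(\Lambda)$ with one 1-handle attached. So it consists of a handlebody $V_0$ of genus two and of at most $s-1$ of the original solid tori. Each $C'\in\mathcal C'$ meets $V$ exactly in $\partial_vC'\subset\partial V$.

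We claim that these vertical annuli are essential in $\partial V$. A boundary curve of one of them lies in $G$ and is non-trivial in $X$, so it is non-trivial in $G$. Since $G$ is incompressible, the curve is non-trivial in $E$. As $\partial V\subset E$, the claim follows.

Disjoint essential annuli on the genus two surface $\partial V_0$ fall into at most three parallel classes. Enclose the classes in disjoint annuli of $\partial V_0$, and thicken these slightly into $V_0$. This gives at most three solid tori, on which the vertical annuli are longitudinal. Together with the components of $V-V_0$, they form a tubular neighbourhood of a link $\Lambda'$ with at most $s+2$ components. Then $(\Lambda',\mathcal C')$ is the required system. ∎

**Proof of Theorem 4.1** We use induction on $g$ and, for fixed $g$, on $s$. Put $N=|\mathcal C|$. Every piece meets $\partial E$, so $N=0$ if $\Lambda$ is empty. If $g=1$, Lemma 4.2 gives $N\leq2s\leq2^s$. So let $g\geq2$ and let $\Lambda$ be non-empty. We may suppose that $N>14$.

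If some boundary torus meets at most $N/2$ pieces, delete these pieces and the corresponding component of $\Lambda$. By induction on $s$ we get $N/2\leq2^{s-1}a_g$, as required.

Otherwise, delete all pieces of genus one. By Lemma 4.2, every boundary torus still meets more than $N/2-2>5$ pieces. Lemma 4.3 and the induction on $g$ give
$$\frac{N/2-7}{5}\leq2^{s+2}a_{g-1}.$$
Therefore $N\leq40\cdot2^sa_{g-1}+14\leq2^sa_g$. ∎

## 5 The case of books

Let $\Gamma$ be the graph dual to $P_1\cup\dots\cup P_m$ in $X$. It is connected and has $m$ edges. Its first Betti number is at most that of $X$, which is one. Its vertices are the chambers obtained by removing all the $N(P_i)$.

A *leaf* is a chamber given by a vertex of valence one. A *block* is the union of five distinct consecutive vertices of valence two with the four $N(P_i)$ between them. It is a chamber with two horizontal boundary components. We show that blocks are never books, and that at most one leaf is a book.

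For a chamber $C$, let $\widehat C\subset Y$ be obtained by attaching, along each vertical annulus, the adjacent part of the surgery solid torus. Then $\partial\widehat C$ consists of tori. Homology is taken with coefficients in $\mathbb Z/2$. Since the first integral homology of $Y$ is cyclic, $\dim H_2(Y)\leq1$.

**Lemma 5.1** *If a chamber $C$ is a book with $b$ bindings, then $\dim H_2(\widehat C)\geq\max(1,b/2)$.*

**Proof** Regard the attached parts as pages over disks. Insert a page over an annulus wherever two vertical annuli of bindings are glued together, and merge adjacent pages. Then $\widehat C$ deformation retracts to a 2-complex $S$ made of $b$ circles and of $k$ connected surfaces. All boundary curves of the surfaces are attached homeomorphically to the circles, three to each circle.

If $b=0$, then $S$ is a closed surface and $\dim H_2(S)=1$. In general, a connected surface with $j$ boundary curves has Euler characteristic at most $2-j$. So
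$$0=\tfrac12\chi(\partial\widehat C)=\chi(S)\leq2k-3b .$$
A sum of some of the $k$ surfaces is a cycle as soon as it satisfies one linear condition at each circle. Hence $\dim H_2(S)\geq k-b\geq b/2$, which is positive if $b>0$. ∎

**Lemma 5.2** *At most one leaf is a book, and no block is a book.*

**Proof** Let $W\subset Y$ be a compact 3-dimensional submanifold whose complement has $c\geq1$ components. By duality, $\dim H_3(Y,W)=c$. The exact sequence of the pair then gives
$$\dim H_2(W)\leq(c-1)+\dim H_2(Y)\leq c. \tag{$*$}$$

First let $W$ be the union of the $\widehat C$ over all leaves $C$ which are books. Its complement is connected. By $(*)$ and Lemma 5.1, there is at most one such leaf.

Now suppose that a block $C$ is a book with $b$ bindings. The complement of $\widehat C$ has at most two components, so $b\leq4$ by $(*)$ and Lemma 5.1. Merge adjacent pages of $C$, and let $\mathcal A$ be the union of the remaining gluing annuli. Each lies in a binding, so each is incompressible.

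Let $P$ be the union of the four punctured tori inside $C$. It misses $\partial_hC$. Isotope it in $C$, rel boundary, to meet $\mathcal A$ minimally. Then $P\cap\mathcal A$ consists of cores of $\mathcal A$, and $P$ meets each page and each binding in incompressible surfaces. None of these is an annulus parallel into a vertical annulus, by minimality and because $P$ has no annular component.

In a page, these surfaces can be made transverse to the $I$-fibers. Indeed, cut the page into a ball along vertical disks. An outermost arc of intersection returning to the same vertical side of such a disk would give a $\partial$-compression, and hence an annulus of the excluded kind. So all arcs cross the vertical disks, and the surfaces meet the ball in horizontal disks. Thus $P$ cuts each page into $I$-bundles.

In a binding, the surfaces are isotopic to products (arc)$\,\times S^1$, where each arc joins two distinct vertical sides of the hexagon. These arcs cut the hexagon into rectangles and exactly one hexagon.

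It follows that all but at most $b\leq 4$ of the five components of $C$ cut along $P$ are $I$-bundles. So one of them is an $I$-bundle, with vertical boundary in $\partial X$ and with two horizontal boundary components. It is then a product, and two of the $P_i$ are parallel, a contradiction. ∎

## 6 Proof of Theorems 1.1 and 1.2

### Proof of Theorem 1.1

Let $\ell$ be the number of leaves. Since $\Gamma$ has first Betti number at most one,
$$\sum_v(\operatorname{val}v-2)\leq0 .$$
If $\ell=0$, then $\Gamma$ is a circle, and it contains at least $m/5-1$ disjoint blocks.

If $\ell>0$, the inequality shows that the vertices of valence at least three have total valence at most $3\ell$. So the vertices of valence different from two cut $\Gamma$ into at most $2\ell$ paths. A path with $j$ edges contains $\lfloor(j-1)/5\rfloor\geq j/5-1$ disjoint blocks.

In both cases we find $t$ disjoint blocks, where
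$$t\geq m/5-2\ell-1 .$$

By Lemma 5.2, these blocks and all but at most one of the leaves are pieces. They are disjoint, and since $r$ is not meridional, they form a system with link $K$. Each has horizontal boundary of Euler characteristic at least $-2n$, so each has genus at most $n+1$. Theorem 4.1 gives $t+\ell-1\leq2a_{n+1}$. Therefore
$$m\leq5(t+2\ell+1)\leq10(t+\ell)+5\leq20a_{n+1}+15<24\cdot40^n+15<40^{n+1}.$$
∎

### Proof of Theorem 1.2

Let $T_1,\dots,T_m$ be the tori of the family which meet $K_r$ in at most $n$ points. We may suppose that $m\geq1$, so $r$ is not meridional. Among the isotopic families of disjoint tori in which each torus meets $K_r$ transversely at most $n$ times, choose one with the least total number of intersection points. Put $P_i=T_i\cap X$.

Suppose that $\bigcup P_i$ has a compressing disk $D$. Then $\partial D$ bounds a disk $D'$ in some $T_i$, and $D'$ meets $K_r$. The sphere $D\cup D'$ bounds a ball in $X(r)$, and this ball contains no incompressible torus. So replacing $D'$ by $D$ is an isotopy of the family which lowers $|T_i\cap K_r|$, a contradiction.

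Thus the $P_i$ are incompressible. None is closed, because an incompressible torus in $X$ is parallel to $\partial X$ and so compresses in $X(r)$. No two are parallel, because no two $T_i$ are. Theorem 1.1 now gives $m<40^{n+1}$. ∎
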